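# A short proof that rational languages have a density under every shift invariant measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé, Goulet-Ouellet and Perrin proved that every rational language has a density with respect to every shift invariant probability measure. We give a half-page proof that uses no semigroup theory and no ergodic theorem. Cutting a word at the origin expresses its probability of acceptance as an inner product of a function of the past with a function of the future. Averaging each factor then shows that the lower and upper densities are equal. The same proof gives uniform convergence and applies to some languages that are not rational.

## 1. Introduction

Let $A$ be a finite alphabet and let $S$ be the shift on $A^{\mathbb Z}$, defined by $(Sx)_n=x_{n+1}$. A Borel probability measure $\mu$ on $A^{\mathbb Z}$ is *invariant* if $\mu(S^{-1}B)=\mu(B)$ for every Borel set $B$. Write $x_{[i,j)}=x_i\cdots x_{j-1}$, which is the empty word when $i=j$.

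A language $L\subseteq A^*$ is *rational* if it is recognized by a complete deterministic finite automaton. With state set $Q$, initial state $q_0$ and set of final states $F$, this means $L=\{w: q_0\cdot w\in F\}$.

**Theorem 1** (Berthé, Goulet-Ouellet and Perrin [4]). *Let $\mu$ be an invariant probability measure on $A^{\mathbb Z}$ and let $L\subseteq A^*$ be rational. Put $p_n=\mu\{x: x_{[0,n)}\in L\}$. Then the density*

$$
\delta_\mu(L)=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}p_i
$$

*exists.*

### Previous work

For Bernoulli measures the result goes back to Berstel [2]. For languages recognized by finite groups it is due to Berthé, Goulet-Ouellet, Nyberg-Brodda, Perrin and Petersen [3]. The June 2026 version of their paper gives two proofs of that case, one by ergodic lifts to a skew product and one by pointwise densities.

The general statement is the main theorem of [4]. The proof there has six stages:

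1. Compute the densities of ideals of $A^*$.
2. Use Green's relations to find a $\mathscr J$-class of the transition monoid that carries all the density.
3. Build a skew product from one of its $\mathscr R$-classes, together with an invariant measure.
4. Obtain an ergodic lift of $\mu$ from the Krein–Milman theorem.
5. Settle the case of ergodic $\mu$ using Green's lemma, the ergodic theorem and a truncation argument.
6. Pass to general $\mu$ by ergodic decomposition.

This is the only published proof of the full statement that I know. The recent paper of Block Gorman and Perrin [5] uses the theorem without reproving it.

One can also deduce Theorem 1 from older general ergodic theorems. These include the mean ergodic theorem for power-bounded operators [11], the vector-valued random ergodic theorem of Beck and Schwartz [1], and the theorem of Kieffer and Rahe that Markov channels are asymptotically mean stationary [10]. In such a deduction the existence of the limit comes from the quoted theorem. None of these results is used here.

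### What is new

The contribution is the proof in Section 2. It establishes Theorem 1 in full and needs none of the six stages above. It introduces no operator, constructs no auxiliary invariant measure, and does not distinguish ergodic from non-ergodic $\mu$. Its only tool is the Bolzano–Weierstrass theorem for weak convergence in Hilbert space, whose short proof is included.

Section 3 records that the same argument gives a statement stronger than Theorem 1. The paper [4] also obtains formulas for the density in terms of the monoid under additional hypotheses. Those are separate results, and I do not reprove them.

Both steps of the proof have classical sources. Step 1 takes the factorization of the Hankel matrix of a language through the states of an automaton [6, 8] and integrates it against $\mu$. Step 2 is the weak compactness and interchange of limits familiar from mean ergodic theory and from the work of Eberlein [7] and Grothendieck [9] on weakly almost periodic functions. The observation made here is that these two steps suffice.

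## 2. The proof

We use one textbook fact.

**Fact.** *Every bounded sequence $(h_n)$ in a separable real Hilbert space $H$ has a weakly convergent subsequence. That is, for some $h\in H$ we have $\langle h_n,g\rangle\to\langle h,g\rangle$ for all $g\in H$ along that subsequence.*

**Proof of Theorem 1.** Let $(Q,q_0,F)$ be a complete deterministic finite automaton recognizing $L$. Let $H$ be the separable real Hilbert space $L^2(Q\times A^{\mathbb Z})$, with inner product

$$
\langle g,h\rangle=\int\sum_{q\in Q}g(q,x)\,h(q,x)\,d\mu(x).
$$

*Step 1: cut the word at the origin.* For $i,j\ge0$, define the indicator functions

$$
u_i(q,x)=\mathbf 1\bigl[\,q_0\cdot x_{[-i,0)}=q\,\bigr],
\qquad
v_j(q,x)=\mathbf 1\bigl[\,q\cdot x_{[0,j)}\in F\,\bigr].
$$

They all have norm at most $\sqrt{|Q|}$. In the sum $\sum_q u_i(q,x)v_j(q,x)$, only the state $q=q_0\cdot x_{[-i,0)}$ can contribute. The sum is therefore $1$ if $x_{[-i,j)}\in L$ and $0$ otherwise. Since $\mu$ is invariant,

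$$
\langle u_i,v_j\rangle=\mu\{x: x_{[-i,j)}\in L\}=p_{i+j}. \tag{1}
$$

*Step 2: average each factor.* Put

$$
s_n=\frac1n\sum_{i<n}p_i,\qquad
U_n=\frac1n\sum_{i<n}u_i,\qquad
V_n=\frac1n\sum_{j<n}v_j .
$$

By (1), $\langle U_n,v_j\rangle$ is the average of $p_j,\dots,p_{j+n-1}$, and $\langle u_i,V_n\rangle$ is the average of $p_i,\dots,p_{i+n-1}$. Every $p_k$ lies in $[0,1]$, so

$$
|\langle U_n,v_j\rangle-s_n|\le \frac jn,
\qquad
|\langle u_i,V_n\rangle-s_n|\le \frac in . \tag{2}
$$

Let $\alpha=\liminf s_n$ and $\beta=\limsup s_n$. The sequences $(U_n)$ and $(V_n)$ are bounded. By the Fact, there is a subsequence along which $s_n\to\alpha$ and $U_n$ converges weakly to some $u$. There is another along which $s_n\to\beta$ and $V_n$ converges weakly to some $v$. Taking these limits in (2) gives

$$
\langle u,v_j\rangle=\alpha\ \text{ for every } j,
\qquad
\langle u_i,v\rangle=\beta\ \text{ for every } i .
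$$

Averaging, we get $\langle u,V_n\rangle=\alpha$ and $\langle U_n,v\rangle=\beta$ for every $n$. Passing to the weak limits $v$ and $u$ in these two equations gives

$$
\alpha=\langle u,v\rangle=\beta .
$$

Hence $(s_n)$ converges. ∎

For completeness, here is the usual proof of the Fact.

**Proof of the Fact.** Suppose $\|h_n\|\le C$, and let $(e_k)$ be a finite or countable orthonormal basis of $H$. By diagonal extraction, pass to a subsequence along which each coordinate $\langle h_n,e_k\rangle$ converges to some $c_k$. Every finite partial sum of $\sum_k c_k^2$ is at most $C^2$, so $h=\sum_k c_ke_k$ exists and $\|h\|\le C$.

If $g'$ is a finite linear combination of the $e_k$, then $\langle h_n-h,g'\rangle\to0$. So for any $g\in H$ we have $\limsup|\langle h_n-h,g\rangle|\le 2C\|g-g'\|$, and the right side can be made arbitrarily small. ∎

Each hypothesis of Theorem 1 has a single role. The finiteness of $Q$ bounds the norms of the $v_j$, and the invariance of $\mu$ gives the last equality in (1).

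## 3. What else the proof gives

This section is not needed for Theorem 1. The automaton served only to write the indicator of "$yz\in L$" as an inner product of a bounded vector depending on $y$ with a bounded vector depending on $z$. Any such factorization will do, and the averages need not start at $0$.

**Theorem 2.** *Let $f\colon A^*\to\mathbb R$. Suppose there are a finite or countable set $Q$, a constant $C$, and vectors $\xi_w,\eta_w\in\ell^2(Q)$ of norm at most $C$, indexed by $w\in A^*$, such that*

$$
f(yz)=\langle \xi_y,\eta_z\rangle\qquad\text{for all }y,z\in A^*. \tag{3}
$$

*Let $\mu$ be an invariant probability measure and put $p_n=\int f(x_{[0,n)})\,d\mu(x)$. Then there is a number $\delta$ such that*

$$
\frac1n\sum_{i=k}^{k+n-1}p_i\longrightarrow\delta
\qquad\text{as } n\to\infty,\ \text{uniformly in } k\ge0 .
$$

**Proof.** In $L^2(Q\times A^{\mathbb Z})$, set

$$
u_i(q,x)=\xi_{x_{[-i,0)}}(q),\qquad v_j(q,x)=\eta_{x_{[0,j)}}(q).
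$$

These functions have norm at most $C$. By (3) and invariance, $\langle u_i,v_j\rangle=p_{i+j}$. In particular $|p_n|\le C^2$, so (2) holds with its right sides multiplied by $2C^2$. Step 2 now shows that $s_n$ converges to some $\delta$. It also provides a weak limit $v$ of a subsequence of $(V_n)$ with $\langle u_i,v\rangle=\delta$ for every $i$.

For uniformity, let $(k_n)$ be any sequence of nonnegative integers. Let $s'_n$ and $U'_n$ be the averages of $p_i$ and $u_i$ over $k_n\le i<k_n+n$. Then

$$
|\langle U'_n,v_j\rangle-s'_n|\le \frac{2C^2j}{n},
\qquad
\langle U'_n,v\rangle=\delta .
$$

Let $\alpha$ be a limit point of $(s'_n)$. Pass to a subsequence along which $s'_n\to\alpha$ and $U'_n$ converges weakly to some $u'$. The first relation gives $\langle u',v_j\rangle=\alpha$ for every $j$, and hence $\langle u',v\rangle=\alpha$. The second gives $\langle u',v\rangle=\delta$. Thus $s'_n\to\delta$ for every choice of $(k_n)$, which is the uniform convergence claimed. ∎

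**Corollary 3.** *Let $L$ be a finite Boolean combination of rational languages and of languages $\psi^{-1}(K)$, where $\psi\colon A^*\to G$ is a morphism into a possibly infinite group and $K$ is a subgroup of $G$. Then $L$ has a density under every invariant probability measure, and the convergence is uniform in the sense of Theorem 2.*

**Proof.** It suffices to verify (3) for $f=\mathbf 1_L$.

For a rational language, take $\xi_y(q)=\mathbf 1[q_0\cdot y=q]$ and $\eta_z(q)=\mathbf 1[q\cdot z\in F]$.

For $\psi^{-1}(K)$, replace $G$ by the countable group generated by $\psi(A)$, and replace $K$ by its intersection with that group. Let $Q$ be the set of right cosets of $K$. We have $\psi(yz)\in K$ exactly when $K\psi(y)=K\psi(z)^{-1}$. So we may take for $\xi_y$ and $\eta_z$ the standard basis vectors of $\ell^2(Q)$ indexed by these two cosets.

Finally, suppose that $f$ and $f'$ have factorizations (3). Then $1-f$ has one, given by $(1,\xi_y)$ and $(1,-\eta_z)$. The product $ff'$ has one, given by $\xi_y\otimes\xi'_y$ and $\eta_z\otimes\eta'_z$. This handles complements and intersections. ∎

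For example, the non-rational language of words with equally many $a$'s and $b$'s has a density under every invariant measure.

Theorem 2 also applies to the acceptance probability $f(w)=\lambda M(w)\gamma$ of a probabilistic finite automaton. Here $M$ is a morphism into stochastic matrices, $\lambda$ is the initial distribution, and $\gamma$ is the indicator vector of the final states. One takes $\xi_y=\lambda M(y)$ and $\eta_z=M(z)\gamma$.
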